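\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\mathcal I}
\newcommand{\Nil}{\mathcal N}
\newcommand{\Alg}{\mathcal A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\cptp}{\textsc{cptp}}
\newcommand{\sIn}{\mathrm{in}}
\newcommand{\sMid}{\mathrm{mid}}
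\newcommand{\sOut}{\mathrm{out}}

\title{The Undecidability of Infinitesimal Divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which quantum channels can be divided into arbitrarily small pieces, and hence be explained by a
time-dependent Lindblad master equation? The answer has been known only for qubits. We prove that
the question is undecidable, already in one fixed finite dimension. More precisely, every
effectively closed subset of a cube occurs as an affine section of the set of infinitesimally
divisible channels. We also construct an invertible channel that solves a master equation but is not
a finite product of Markovian channels. Finally, we determine the complexity of the weak-membership
problem. If the precision is given in binary, it is PSPACE-complete, even in fixed dimension. If the
precision is given in unary, it is NP-complete, and in P for each fixed dimension.
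\end{abstract}

\section{Introduction and Overview}
Zeno's runner covers half of the track, then half of the remainder, and so completes infinitely many
stages in finite time. If each stage were one step of a computer program, the runner's arrival would
certify that the program never halts. We will see that this happens inside one of the basic
divisibility problems of mathematical physics.

Suppose that we know the evolution of an open quantum system over one interval of time, in the form
of a completely positive trace-preserving (\cptp) map $T$. Could a memoryless process have produced
it? This is the \emph{Markovianity problem}, the quantum counterpart of Elfving's embedding problem
for stochastic matrices \cite{Elfving}. It arises whenever a master equation is fitted to
tomographic data, and whenever one tries to certify memory effects from a snapshot \cite{WECC}. In
control theory, it asks which maps can be engineered from Markovian noise \cite{Dirr}.

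If the law of motion is assumed to be constant, much is known about the complexity of the problem.
Cubitt, Eisert and Wolf \cite{CEW} showed that deciding whether $T=e^L$ for a Lindblad generator $L$
is NP-hard, but that it can be done efficiently, to a given precision, in each fixed dimension.
Bausch and Cubitt \cite{BC} proved NP-hardness of the discrete version, which asks whether
$T=R\circ R$ for a \cptp\ map $R$.

Absence of memory does not require a constant law of motion, however. Without that assumption, the
question is whether $T$ can be approximated by products of \cptp\ maps, not necessarily equal, that
are arbitrarily close to the identity. Wolf and Cirac \cite{WC} introduced this notion of
\emph{infinitesimal divisibility}, related it to time-dependent master equations, and characterized
it for qubits. A characterization in higher dimensions has remained an open problem \cite{CG}.

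In this work, we show that no effective characterization exists. Our main results on the exact
problem are the following three theorems, which are proved in section~\ref{sec:exact}.

\begin{theorem}\label{th:undec}
For every sufficiently large fixed $d$, it is undecidable whether a given rational \cptp\ map on
$d\times d$ matrices is infinitesimally divisible. For invertible maps the problem is
$\Pi_1$-complete, i.e.\ equivalent to the complement of the halting problem.
\end{theorem}

A set $K\subseteq[0,1]^r$ is \emph{effectively closed} if it is obtained from the cube by removing a
computably enumerable family of rational open boxes.

\begin{theorem}\label{th:univ}
A set $K\subseteq[0,1]^r$ is effectively closed if and only if there is an injective affine family
$(T_\theta)_{\theta\in[0,1]^r}$ of invertible \cptp\ maps, with rational coefficients, such that
\[K=\{\theta: T_\theta\text{ is infinitesimally divisible}\}.\]
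In that case, such a family exists in every sufficiently large dimension.
\end{theorem}

\begin{theorem}\label{th:finite}
For every $d\ge1561$, there is an invertible rational \cptp\ map on $d\times d$ matrices that solves
a time-dependent Lindblad equation, but is not a finite product $e^{L_N}\cdots e^{L_1}$ with
Lindblad generators $L_j$.
\end{theorem}

Measured data carry errors. In the \emph{weak-membership} problem one may therefore answer for any
\cptp\ map that is $\epsilon$-close to the given one. We classify this problem in
section~\ref{sec:weak}.

\begin{theorem}\label{th:weak}
If $1/\epsilon$ is given in binary, weak membership for infinitesimal divisibility is
PSPACE-complete, and remains so in every sufficiently large fixed dimension. If $1/\epsilon$ is
given in unary, it is NP-complete, and in P for every fixed dimension.
\end{theorem}

The contrast with the time-independent problem is worth noting. There, hardness comes from the
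growth of the dimension. Here, a single finite-dimensional system suffices. Questions about a fixed
quantum system are often decidable by Tarski's quantifier elimination \cite{WCP}, and known
exceptions concerning reachability prescribe a finite set of gates whose products are then examined
\cite{WCP,BP}. In our problem \emph{all} Lindblad generators are available, and the only input is
the map $T$. The main task is to make $T$ itself dictate which generators are used, and when.

The paper has two parts. Section~\ref{sec:channels} treats \cptp\ maps: it contains the upper
bounds, and embeds a classical optimization problem into infinitesimal divisibility.
Section~\ref{sec:machines} encodes computations into that optimization problem and derives the
theorems above. Each part begins with the relevant earlier work and the notation it needs.

\section{Infinitesimal Divisibility of CPTP Maps}\label{sec:channels}
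\subsection{Introduction}
For stochastic matrices, the time-dependent embedding problem was cast as a control problem by
Goodman \cite{Goodman}, who observed that $-\log\det$ serves as an intrinsic clock. Johansen and
Ramsey \cite{JR} showed that every embeddable $3\times3$ matrix is a finite product of elementary
ones, and Robert \cite{Robert} recently proved that seven factors suffice.

The quantum theory starts with \cite{WC}. Its Lie semigroup structure is described in \cite{Dirr}.
Caro and Graswald \cite{CG} found necessary conditions in all dimensions, which bound the
determinant in terms of singular values. They also point out that the results of \cite{CEW} do not
directly apply to time-dependent generators. We are not aware of any earlier hardness result for
this problem.

We use Goodman's clock, in the quantum form given in \cite{WC}, and the observation of \cite{WC}
that trace preservation can be restored by filtering. The encoding of iterated integrals by
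products in a truncated free algebra goes back to Chen \cite{Chen}.

\subsection{Preliminaries}
\subsubsection{Completely Positive Maps}
Let $M_d$, $d\ge2$, denote the complex $d\times d$ matrices, with Hilbert--Schmidt norm
$\|\cdot\|_2$ and operator norm $\|\cdot\|_\infty$. Linear maps on $M_d$ carry the norm $\|\cdot\|$
induced by $\|\cdot\|_2$. Every \cptp\ map contracts the trace norm, and so has norm at most
$\sqrt d$. A map is \emph{rational} if its matrix in the basis of matrix units has entries in
$\mathbb Q+\mathrm i\mathbb Q$. We write $S^*$ for the adjoint of $S$, and $\R_+=[0,\infty)$.

Put $\Ad_A(\rho)=A\rho A^\dagger$. A map is completely positive (\textsc{cp}) if it has the form
$\Phi=\sum_l\Ad_{A_l}$; the $A_l$ are called Kraus operators. Its \emph{weight}
$\wt\Phi=\sum_l\|A_l\|_2^2=\tr\Phi^*(\one)$ bounds $\|\Phi\|$.

Every sesquilinear expression in $(A,B)$ extends uniquely from the maps $\rho\mapsto A\rho
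B^\dagger$ to a linear function of arbitrary maps $S$. For linear functionals $\varphi,\psi$ on
$M_d$, we denote the extension of $\varphi(A)\overline{\psi(B)}$ by $[S]_{\varphi,\psi}$. These are
the matrix elements of the Choi matrix of $S$. If $S$ is \textsc{cp}, then
$[S]_{\varphi,\varphi}\ge0$.

For an integrable family of maps $(\Phi_t)_{0\le t\le\tau}$, let $P[\Phi]$ be the value at time
$\tau$ of the solution to $\dot P=\Phi_tP$, $P(0)=\id$. It is given by the Dyson series
\begin{equation}\label{eq:dyson}
P[\Phi]=\id+\sum_{n\ge1}P_n,\qquad
P_n=\int_{t_1<\dots<t_n}\Phi_{t_n}\cdots\Phi_{t_1}\dd t_1\cdots\dd t_n .
\end{equation}
A function is \emph{piecewise analytic} if its domain splits into finitely many intervals, on each
of which it extends analytically to a neighbourhood of the closure.

\emph{Convention.} Unless stated otherwise, $O(x)$ is a quantity whose norm is at most $x$ times a
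universal polynomial in $d$. ``Sufficiently small'' means smaller than the inverse of such a
polynomial.

\subsubsection{Master Equations}
A \emph{Lindblad generator} \cite{GKS,Lindblad} is a map
\[L(\rho)=-\mathrm i[H,\rho]+\Psi(\rho)-\tfrac12\{\Psi^*(\one),\rho\},\]
where $H$ is Hermitian and $\Psi$ is \textsc{cp}. One can always choose $H$ so that $\Psi$ has
traceless Kraus operators. The Lindblad generators form a closed convex cone. The maps $e^L$ are
called \emph{Markovian}, and a \emph{finite product} always means a product of Markovian maps.

\begin{definition}
$\Div_d$ is the closure of the set of \cptp\ maps on $M_d$ which, for every $\epsilon>0$, are a
product of finitely many \cptp\ maps within $\epsilon$ of $\id$. Its elements are called
\emph{infinitesimally divisible}.
\end{definition}

We use the following result from \cite[Th.~16]{WC}.

\begin{theorem}[Wolf and Cirac]
$\Div_d$ is the closure of the set of finite products of Markovian maps.
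\end{theorem}

The next two lemmas let us pass between master equations and evolutions generated by \textsc{cp}
maps.

\begin{lemma}\label{lem:normal}
Let $E$ be a finite product, and $\tau=-\frac1d\log\det E$.
\begin{enumerate}
\item $E=\Ad_UP[L]$, where $U$ is unitary and $(L_t)_{0\le t\le\tau}$ are Lindblad generators with
$H_t=0$ and $\wt\Psi_t=1$.
\item $E=\Ad_GP[\Phi]$, where $\|G\|_\infty\le1$, $\|G^{-1}\|_\infty\le e^{\tau/2}$, and
$(\Phi_t)_{0\le t\le\tau}$ are \textsc{cp} maps of weight at most $e^\tau$ whose Kraus operators are
traceless and piecewise analytic in $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write the generators of the factors with traceless Kraus operators, and pass to the interaction
picture of the Hamiltonian parts. This conjugates the Kraus operators by piecewise analytic
unitaries, and leaves a factor $\Ad_U$ on the left. Delete the intervals on which $\Psi=0$, and
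rescale the others so that $\wt\Psi_t=1$. The map $\rho\mapsto A\rho B$ has trace $\tr A\tr B$, so
$L_t$ has trace $-d$. By Liouville's formula, the total time is $\tau$.

For the second claim, solve $\dot G_t=-\frac12\Psi_t^*(\one)G_t$ with $G_0=\one$. As
$0\le\Psi_t^*(\one)\le\one$, the singular values of $G_t$ lie in $[e^{-t/2},1]$. Take $G=UG_\tau$
and $\Phi_t=\Ad_{G_t}^{-1}\Psi_t\Ad_{G_t}$.
\end{proof}

\begin{lemma}\label{lem:filter}
Let $S=P[\Phi]$ for an integrable family of \textsc{cp} maps, and $\Gamma=S^*(\one)^{-1/2}$. Then
$S\Ad_\Gamma\in\Div_d$.
\end{lemma}
\begin{proof}
Let $S(t,s)$ be the propagator from time $s$ to time $t$. By \eqref{eq:dyson},
$S(\tau,t)^*(\one)\ge\one$, so we may put $\Gamma_t=S(\tau,t)^*(\one)^{-1/2}$. The maps
$T(t,s)=\Ad_{\Gamma_t}^{-1}S(t,s)\Ad_{\Gamma_s}$ are \textsc{cp} and satisfy $T(t,s)^*(\one)=\one$.
They compose like propagators, are continuous in $(t,s)$, and $T(t,t)=\id$. A fine partition of
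$[0,\tau]$ thus splits $T(\tau,0)=S\Ad_\Gamma$ into \cptp\ factors close to $\id$.
\end{proof}

\begin{remark}\label{rem:master}
An invertible map $T$ lies in $\Div_d$ if and only if $T=P[L]$ for a bounded measurable family
$(L_t)_{0\le t\le1}$ of Lindblad generators.
\end{remark}
\begin{proof}
For sufficiency, approximate $L_t$ by step functions. Conversely, finite products converging to $T$
have bounded $\tau$. By lemma~\ref{lem:normal}, they are generated on $[0,1]$ by uniformly bounded
families. Along a subsequence the families converge weak-$*$, to a family of Lindblad generators,
and their propagators converge uniformly. The integral form of the master equation passes to the
limit.
\end{proof}

\subsection{Computational Questions}
\begin{definition}[\textsc{Infinitesimal Divisibility}]\leavevmode
\begin{description}
\item[Instance.] Rational \cptp\ map $T$ on $M_d$.
\item[Question.] Is $T\in\Div_d$?
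\end{description}
\end{definition}

\begin{definition}[\textsc{Weak Infinitesimal Divisibility}]\leavevmode
\begin{description}
\item[Instance.] Rational \cptp\ map $T$ on $M_d$, and $\epsilon>0$ with $1/\epsilon\in\mathbb N$.
\item[Question.] Return \textsc{Yes} if every \cptp\ map within $\epsilon$ of $T$ lies in $\Div_d$,
and \textsc{No} if none does. Otherwise either answer is allowed.
\end{description}
\end{definition}
This is the notion of weak membership used in \cite{CEW,BC}, written as a promise problem.
Completeness is meant in the sense of promise problems, under polynomial-time many-one reductions.

Our reductions pass through a classical problem. Let $\Sigma$ be an alphabet of $m$ letters. A
\emph{control} is an integrable function $u:[0,\tau]\to\R_+^\Sigma$, for some $\tau$. For a word
$v=i_1\cdots i_k$ put
\[I_v(u)=\int_{t_1<\dots<t_k}u_{i_1}(t_1)\cdots u_{i_k}(t_k)\dd t_1\cdots\dd t_k .\]

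\begin{definition}[\textsc{Ordering}]\leavevmode
\begin{description}
\item[Instance.] Budget $a\in\R_+^\Sigma$, prices $c\in\R_+^{\Sigma^3}$, and bound $b\ge0$.
\item[Question.] Is there a control with $\int u=a$ and
$\cost(u):=\sum_{w\in\Sigma^3}c_wI_w(u)\le b$?
\end{description}
\end{definition}

\subsection{Upper Bounds}
\begin{lemma}\label{lem:grid}
Given $d,k,M\in\mathbb N$, there is a nondeterministic procedure with a finite set $\mathcal
F_{k,M}$ of possible outputs such that
\begin{enumerate}
\item every output is a rational map within $1/M$ of $\Div_d$;
\item every $T\in\Div_d$ with $\det T\ge e^{-k}$ is within $1/M$ of an output.
\end{enumerate}
It performs $N=\operatorname{poly}(d,k,M)$ rounds, each in polynomial time, and stores
$\operatorname{poly}(d)\log N$ bits.
\end{lemma}
\begin{proof}
Here $O(\cdot)$ hides polynomials in $d$ and $k$. Start with $R_0=\id$. In round $j$, guess a
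Lindblad generator $L_j$ by guessing $H$ and $d^2$ Kraus operators, with all real and imaginary
parts of entries in $N^{-1}\mathbb Z\cap[-7k,7k]$. Let $R_j$ be $(\id+L_j/N)R_{j-1}$, rounded to
multiples of $N^{-2}$. Output $R_N$.

As long as $\|R_{j-1}\|\le\sqrt d+1$, we have $R_j=e^{L_j/N}R_{j-1}+O(N^{-2})$. These errors are
propagated by \cptp\ maps, which have norm at most $\sqrt d$. For $N$ a large enough polynomial,
induction therefore gives $R_j=e^{L_j/N}\cdots e^{L_1/N}+O(1/N)$ for all $j\le N$. This proves the
first claim.

For the second, approximate $T$ to within $1/N$ by a finite product $E$ with $\det E\ge e^{-2k}$,
so that $\tau\le k$. By lemma~\ref{lem:normal}, $E$ is generated on $[0,1]$ by Lindblad generators
with $\wt\Psi_t\le2k$ and $\|H_t\|_\infty\le2\pi$: use the first half of the interval for $P[L]$
and the second for $U$. On each of $N$ equal subintervals, replace the generator by its average,
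and round the Hamiltonian and Kraus operators of the average to the grid. Each of the $N$
propagators changes by $O(N^{-2})$, so their product changes by $O(1/N)$.
\end{proof}

\begin{proposition}\label{prop:upperexact}
For invertible maps, \textsc{Infinitesimal Divisibility} is in $\Pi_1$. For every rational affine
family $(T_\theta)_{\theta\in[0,1]^r}$ of invertible \cptp\ maps, $\{\theta:T_\theta\in\Div_d\}$ is
effectively closed.
\end{proposition}
\begin{proof}
Choose $k$ with $|\det T|\ge e^{-k}$. Elements of $\Div_d$ have nonnegative determinant, and
$\Div_d$ is closed. By lemma~\ref{lem:grid}, $T\notin\Div_d$ if and only if $\dist(T,\mathcal
F_{k,M})>1/M$ for some $M$. For each $M$ this condition is decidable. For a family, one $k$ serves
all $\theta$. The condition then defines an open semialgebraic set of $\theta$, and the rational
boxes inside it can be enumerated.
\end{proof}

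\begin{proposition}\label{prop:upperweak}
\textsc{Weak Infinitesimal Divisibility} is in PSPACE. For unary $1/\epsilon$ it is in NP, and in P
if in addition $d$ is fixed.
\end{proposition}
\begin{proof}
The polynomial $p(s)=\det((1-s)T+s\,\id)$ has degree at most $d^2$, and $p(1)=1$. By Lagrange
interpolation at the nodes $s=j\epsilon/(4d^3)$, $j=0,\dots,d^2$, one of them satisfies
\[|p(s)|\ge\frac1{d^2+1}\Big(\frac\epsilon{4d^3}\Big)^{d^2}\ge e^{-k},\qquad
k=\operatorname{poly}(d)\lceil\log(2/\epsilon)\rceil.\]
The corresponding map is \cptp\ and within $\epsilon/2$ of $T$. On a \textsc{Yes} instance it
therefore lies in $\Div_d$.

Run the procedure of lemma~\ref{lem:grid} with this $k$ and $M=8/\epsilon$, and accept if the output
is within $3\epsilon/4$ of $T$. This last test is a positivity check for a rational matrix. Some
branch accepts on a \textsc{Yes} instance, and none on a \textsc{No} instance. The space used is
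polynomial in the binary input length, so Savitch's theorem gives the first claim. The time is
polynomial in the unary input length. For fixed $d$, the procedure has only
$\operatorname{poly}(1/\epsilon)$ states, and we can search them all.
\end{proof}

\subsection{Reduction of \textsc{Ordering} to \textsc{Infinitesimal Divisibility}}
\begin{theorem}\label{th:embed}
Let $d\ge2m^3+m^2+2m+4$ and $\sigma=1/(4d^3)$. For instances of \textsc{Ordering} with
$\sum_ia_i\le\sigma$, $\sum_wc_w\le\sigma$ and $b\le\sigma$, there is a \cptp\ map $T=T(a,c,b)$ on
$M_d$ with the following properties.
\begin{enumerate}
\item $T$ is an injective affine function of $(a,c,b)$, with rational coefficients computable in
time $\operatorname{poly}(d)$. Moreover $\det T\ge e^{-1/2}$ and $\|T^{-1}\|\le4$.
\item If there is a control with $\int u=a$ and $\cost(u)\le b$, then $T\in\Div_d$.
\item If a finite product lies within a sufficiently small $\epsilon\ge0$ of $T$, then there is a
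piecewise analytic control with $\int u=a+O(\sqrt\epsilon)$ and $\cost(u)\le b+O(\sqrt\epsilon)$.
\end{enumerate}
\end{theorem}

The idea is as follows. The Kraus operators of $T$ will confine all possible quantum jumps to a
nilpotent algebra. In this algebra, jumps $X_i$ write a word of three letters, and a jump $Y_w$ then
charges its price. One vanishing entry of the Choi matrix forces all writing to precede all
charging. Another entry bounds the cost. The remaining entries would depend on the unknown control,
so we leave room to pad them.

\subsubsection{The Embedding}
We label an orthonormal basis of $\mathbb C^d$ by the words $v$ over $\Sigma$ of length $|v|\le3$,
including the empty word $\varnothing$; by symbols $\sIn_w$ for $w\in\Sigma^3$, $\sMid$, and
$\sOut_i$ for $i\in\Sigma$; and by two \emph{sinks} $f$ and $\bot$. These are $2m^3+m^2+2m+4$
labels. Any further basis vectors get arbitrary labels. Define
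\begin{align*}
X_i&=\sum_{|v|\le2}\ket{vi}\bra v+\ket{\sOut_i}\bra{\sMid}\quad(i\in\Sigma),&
F_v&=\ket f\bra v\quad(|v|\le2),\\
Y_w&=\ket f\bra w+\ket{\sMid}\bra{\sIn_w}\quad(w\in\Sigma^3),&
Z_g&=\ket\bot\bra g\quad(g\text{ not a sink}),
\end{align*}
and $X_{i_1\cdots i_k}=X_{i_k}\cdots X_{i_1}$. For $|v|\ge2$, the operator $X_v$ appends $v$ to the
words of length at most $3-|v|$, and kills all other basis vectors. Let $\Nil$ be the complex span
of
\[X_v\ (1\le|v|\le3),\qquad Y_w,\qquad X_iY_w=\ket{\sOut_i}\bra{\sIn_w},\qquad F_v,\qquad Z_g .\]
All these operators kill the sinks. The only products of two of them that can be nonzero are
\begin{equation}\label{eq:products}
X_{v'}X_v=X_{vv'},\qquad X_iY_w,\qquad Y_{vv'}X_{v'}=F_v,\qquad F_{vv'}X_{v'}=F_v,
\end{equation}
and those with left factor $Z_g$, which lie in the span of the $Z$'s. So $\Nil$ is an algebra. It is
strictly triangular in a suitable ordering of the basis, hence nilpotent and traceless.

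Now set
\[S_0=\sum_ia_i\Ad_{X_i}+\sum_wc_w\Ad_{Y_w}+b\Ad_{F_\varnothing}
+\sigma\sum_{|v|=2,3}\Ad_{X_v}+\sigma\sum_{|v|=1,2}\Ad_{F_v}.\]
For each operator $A$ appearing here, $A^\dagger A$ is a diagonal projection. The coefficients sum
to at most $\sigma d$. So $S_0^*(\one)$ is diagonal, bounded by $\sigma d$, and zero on the sinks.
With $\lambda=1+\sigma d$, the numbers $q_g=\lambda^2-1-\bra gS_0^*(\one)\ket g$ are nonnegative.
Let $\Gamma$ be diagonal, with entry $1$ on the sinks and $1/\lambda$ elsewhere, and define
\[S=\id+S_0+\sum_{g\ne f,\bot}q_g\Ad_{Z_g},\qquad T=S\Ad_\Gamma .\]

\begin{proof}[Proof of theorem~\ref{th:embed}, part 1]
We have $S^*(\one)=\Gamma^{-2}$, so $T$ is \cptp. It is affine in $(a,c,b)$, and these parameters
are entries of the Choi matrix of $S$. As $S-\id$ is nilpotent,
\[\det T=\lambda^{-2d(d-2)}\ge e^{-2\sigma d^3}=e^{-1/2}.\]
Finally $\|S-\id\|\le\wt(S-\id)\le d(\lambda^2-1)\le\frac12$, and so
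$\|T^{-1}\|\le2\lambda^2\le4$.
\end{proof}

\subsubsection{Padding the Unwanted Entries}
\begin{proof}[Proof of theorem~\ref{th:embed}, part 2]
Write $I_v=I_v(u)$, so that $0\le I_v\le\sigma^{|v|}$. Evolve with the family
$\sum_iu_i(t)\Ad_{X_i}$, and then for unit time with $\sum_wc_w\Ad_{Y_w}$. By \eqref{eq:dyson} and
\eqref{eq:products}, the result is
\[S'=\id+\sum_{1\le|v|\le3}I_v\Ad_{X_v}+\sum_wc_w\Ad_{Y_w}+\sum_{|v|\le2}r_v\Ad_{F_v},\qquad
r_v=\sum_{|v'|=3-|v|}c_{vv'}I_{v'}.\]
Here $r_\varnothing=\cost(u)\le b$, and $r_v\le\sigma$ for all $v$. For $|v|=2$ and $i\in\Sigma$ put
\[p_v=\sigma-I_v\in[0,\sigma],\qquad p_{iv}=\sigma-I_{iv}-a_ip_v\ge\sigma-\sigma^3-\sigma^2\ge0.\]
Then the two maps
\[\Theta_1=(b-r_\varnothing)\Ad_{F_\varnothing}+\sum_{|v|=1,2}(\sigma-r_v)\Ad_{F_v}
+\sum_gq_g\Ad_{Z_g},\qquad\Theta_2=\sum_{|v|=2,3}p_v\Ad_{X_v}\]
are \textsc{cp}, and both square to zero. The Kraus operators of $\Theta_1$ map into the sinks, so
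$S'\Theta_1=\Theta_1$ and $\Theta_2\Theta_1=0$. By \eqref{eq:products},
$\Theta_2S'=\Theta_2+\sum_{i,\,|v|=2}a_ip_v\Ad_{X_{iv}}$. Comparing coefficients gives
\[e^{\Theta_2}S'e^{\Theta_1}=S'+\Theta_2S'+\Theta_1=S .\]
So $S$ is generated by a \textsc{cp} family, and lemma~\ref{lem:filter} shows $T\in\Div_d$.
\end{proof}

\subsubsection{Confining the Jumps}
For the converse we have to rule out all other evolutions, including those that use Hamiltonians or
superpositions of the intended jumps.

\begin{lemma}\label{lem:rigid}
Suppose that a finite product $E$ lies within a sufficiently small $\epsilon\ge0$ of $T$. Then
$P[\Phi']=S+O(\sqrt\epsilon)$ for a \textsc{cp} family with $\int\wt\Phi'_t\dd t\le2e$, whose Kraus
operators are piecewise analytic and lie in $\Nil$.
\end{lemma}
\begin{proof}
The eigenvalues of $T^{-1}E$ are within $4\epsilon$ of $1$, so $\det E\ge e^{-1}$. Apply the second
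part of lemma~\ref{lem:normal}, where now $\tau\le1$. Multiply by $\Ad_\Gamma^{-1}$ on the right,
and move this factor to the left, which conjugates the Kraus operators by $\Gamma$. After renaming,
\begin{equation}\label{eq:close}
\Ad_GP[\Phi]=S+O(\epsilon),\qquad\Phi_t=\sum_l\Ad_{A_l(t)},
\end{equation}
where the $A_l(t)$ are traceless, $\int\wt\Phi_t\dd t\le2e$, and $\|G^{\pm1}\|_\infty\le2$.

Let $\Pi$ be the orthogonal projection of $M_d$ onto the algebra $\Alg=\mathbb C\one\oplus\Nil$.
The quantity $\sum_l\dist(B_l,\Alg)^2$ is a linear function of the map $\sum_l\Ad_{B_l}$, being
the extension of a sesquilinear form. It is nonnegative on \textsc{cp} maps and zero on $S$. Apply
it to \eqref{eq:close}, and keep only the first two terms of the Dyson series:
\begin{equation}\label{eq:leak}
\dist(G,\Alg)^2+\int\sum_l\dist(GA_l(t),\Alg)^2\dd t=O(\epsilon).
\end{equation}
Thus $G'=\Pi G=G+O(\sqrt\epsilon)$ is invertible, with $\|G'^{-1}\|_\infty\le4$. Its inverse is a
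polynomial in $G'$, and so belongs to $\Alg$. Hence for every matrix $A$,
\[\dist(A,\Alg)\le4\dist(G'A,\Alg)\le4\dist(GA,\Alg)+O(\sqrt\epsilon)\|A\|_2 .\]
With \eqref{eq:leak}, this gives $\int\sum_l\|A_l-\Pi A_l\|_2^2\dd t=O(\epsilon)$.

Put $\Phi'_t=\sum_l\Ad_{\Pi A_l(t)}$. Its weight is at most that of $\Phi_t$, and $\Pi A_l\in\Nil$
because $A_l$ is traceless. By Cauchy--Schwarz, $\int\|\Phi_t-\Phi'_t\|\dd t=O(\sqrt\epsilon)$. The
propagators of both families are bounded by an absolute constant, so Duhamel's formula yields
\[\Ad_{G'}P[\Phi']=S+O(\sqrt\epsilon).\]

It remains to remove $G'$. Apply to both sides the linear extension of $A\,\overline{\tr B}/d$,
which annihilates $\Ad_B$ for $B\in\Nil$. Since $G'\Nil\subseteq\Nil$, only the terms $\Ad_{G'}$
and $\id$ survive. With $\gamma=\tr G'/d$ we get $\bar\gamma G'=\one+O(\sqrt\epsilon)$. Taking
traces, $|\gamma|^2=1+O(\sqrt\epsilon)$. Therefore $\Ad_{G'}=\id+O(\sqrt\epsilon)$.
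\end{proof}

\subsubsection{Extracting a Control}
\begin{proof}[Proof of theorem~\ref{th:embed}, part 3]
Consider the functionals
\[x_i(A)=\bra iA\ket\varnothing,\quad y_w(A)=\bra fA\ket w,\quad
\zeta_{iw}(A)=\bra{\sOut_i}A\ket{\sIn_w},\quad\varphi(A)=\bra fA\ket\varnothing.\]
On $\Nil$, the first two are the coefficients of $X_i$ and $Y_w$. They vanish on $\one$ and on
products of two or more elements of $\Nil$. For $A_1,\dots,A_4\in\Nil$ we have
\begin{align}
\zeta_{iw}(A_2A_1)&=y_w(A_1)\,x_i(A_2),\label{eq:two}\\
\varphi(A_4A_3A_2A_1)&=\sum_{i,j,k\in\Sigma}x_i(A_1)\,x_j(A_2)\,x_k(A_3)\,y_{ijk}(A_4).
\label{eq:four}
\end{align}
Indeed, the only route from $\sIn_w$ to $\sOut_i$ in two jumps passes through $\sMid$. The only
routes from $\varnothing$ to $f$ in four jumps pass through words $i$, $ij$, $ijk$.

Take the family $(\Phi'_t)_{0\le t\le\tau}$ of lemma~\ref{lem:rigid}, with Dyson terms $P_n$. Define
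positive semidefinite matrices $C(t)$ and $D(t)$, and a piecewise analytic control $u$, by
\[C_{ij}(t)=[\Phi'_t]_{x_i,x_j},\qquad D_{ww'}(t)=[\Phi'_t]_{y_w,y_{w'}},\qquad u_i(t)=C_{ii}(t).\]
We compare entries of the Choi matrices of $P[\Phi']$ and $S$. Only $P_1$ contributes to the $x$ and
$y$ entries, so
\begin{equation}\label{eq:first}
\int u=a+O(\sqrt\epsilon),\qquad\int D_{ww'}=c_w\delta_{ww'}+O(\sqrt\epsilon).
\end{equation}
All $P_n$ are \textsc{cp}, and $[S]_{\zeta_{iw},\zeta_{iw}}=0$. So \eqref{eq:two} gives
\begin{equation}\label{eq:order}
\iint_{t<s}\tr D(t)\,\tr C(s)\dd t\dd s=\sum_{i,w}[P_2]_{\zeta_{iw},\zeta_{iw}}=O(\sqrt\epsilon).
\end{equation}
In the same way, $[S]_{\varphi,\varphi}=b$ and \eqref{eq:four} give
\begin{equation}\label{eq:top}
\int\sum_{w,w'}W_{ww'}(t)D_{ww'}(t)\dd t=[P_4]_{\varphi,\varphi}\le b+O(\sqrt\epsilon),
\end{equation}
where $W(t)=\int_{t_1<t_2<t_3<t}C(t_1)\otimes C(t_2)\otimes C(t_3)$.

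The entries of a positive semidefinite matrix are bounded by its trace, and $\int\tr C\le2e$. Hence
$W(\tau)-W(t)=O\big(\int_t^\tau\tr C\big)$ and $|D_{ww'}|\le\tr D$. By \eqref{eq:order}, replacing
$W(t)$ by $W(\tau)$ in \eqref{eq:top} changes the left-hand side by $O(\sqrt\epsilon)$. Now $D$ can
be integrated on its own, and \eqref{eq:first} removes the off-diagonal terms:
\[\sum_wc_wW_{ww}(\tau)\le b+O(\sqrt\epsilon).\]
Since $W_{ww}(\tau)=I_w(u)$, the left-hand side is $\cost(u)$.
\end{proof}

\section{Computation in Finite Time}\label{sec:machines}
\subsection{Introduction}
Systems that switch between finitely many constant velocities can simulate universal machines. This
was shown by Asarin, Maler and Pnueli \cite{AMP}, and for controlled systems among obstacles by
Krishna et al.\ \cite{Krishna}. Asarin and Maler \cite{AM} used shrinking trajectories to run
infinitely many steps in finite time. We build on these ideas, with two additional demands. The
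constraints have to be expressed by a single cubic cost, and the simulation has to tolerate errors
with only polynomial loss. For the first we force an integral of squares to vanish, a device
familiar from limits of graphs and words \cite{LS,HKP}.

\subsection{Preliminaries}
In this section $|\cdot|$ is the $\ell^1$ norm of a vector, which we also use for distances between
vectors. The standard basis vectors are denoted $e_j$.

\begin{definition}
A \emph{cone machine} consists of a dimension $n$, a finite directed graph with vertex set $Q$ and
start vertex $p_0$, and for each edge a finite list of \emph{generators} $(\alpha,\beta)$, where
$\alpha,\beta\in\mathbb Z_{\ge0}^n$ are both nonzero. The graph has no loops, and any two vertices
are joined by at most one edge, regardless of direction. We write $R_{pq}\subseteq\R_+^{2n}$ for the
convex cone spanned by the generators of the edge $(p,q)$. The \emph{size} of the machine is
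$B=\#Q+n+\sum(|\alpha|+|\beta|)$, where the sum is over the generators of all edges.
\end{definition}

\begin{definition}
A \emph{run} from $z\in\R^n_+$ is an infinite directed walk $p_0,p_1,\dots$ with vectors
$z_0=z,z_1,\dots$ such that $(z_j,z_{j+1})\in R_{p_jp_{j+1}}$ for all $j$. Its \emph{mass} is
$\sum_j|z_j|$.

For $\delta>0$, a \emph{$\delta$-run} from $z$ is a finite directed walk $p_0,\dots,p_N$, $N\ge0$,
with vectors $z_0=z,z_1,\dots,z_N\in\R^n$ such that each $(z_j,z_{j+1})$ is within $\delta$ of
$R_{p_jp_{j+1}}$, and $|z_N|\le\delta$.
\end{definition}

\begin{lemma}\label{lem:limit}
If $z\ne0$ has a $\delta$-run for every $\delta>0$, then it has a run.
\end{lemma}
\begin{proof}
Every $(\alpha,\beta)\in R_{pq}$ satisfies $|\alpha|/B\le|\beta|\le B|\alpha|$. By induction on $j$,
as $\delta\to0$ the vector $z_j$ of a $\delta$-run exists and stays bounded, and bounded away from
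zero. A diagonal subsequence converges to a run, since the graph is finite and the cones are closed.
\end{proof}

\subsection{Reduction of Cone Machines to \textsc{Ordering}}
From here on, $O(\cdot)$ and ``sufficiently small'' refer to polynomials in $B$ and $d$.

\begin{theorem}\label{th:sim}
Take a cone machine of size $B$ with $m_0$ generators. Let $m=m_0+2n\cdot\#Q$ and
$d\ge2m^3+m^2+2m+4$. In time $\operatorname{poly}(B,d)$ one can compute an injective rational affine
family of \cptp\ maps $T_z$ on $M_d$, indexed by the $z\in\R_+^n$ with $|z|\le1$, such that
$\|T_z^{-1}\|\le4$ and the following hold.
\begin{enumerate}
\item If $z$ has a run of mass at most $1$, then $T_z\in\Div_d$.
\item If $z$ has no $\delta$-run, then $\dist(T_z,\Div_d)\ge\delta^6/\operatorname{poly}(B,d)$.
\item If $z\ne0$, then $T_z$ is not a finite product.
\end{enumerate}
\end{theorem}

\subsubsection{The Instance}
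We let controls steer a point $\xi\in(\R^n)^Q$, which has one \emph{block} $\xi^p\in\R^n$ for each
vertex. Every letter $i$ has a velocity $V_i\in(\R^n)^Q$ and a projection $\pi_i$ onto the blocks
that it \emph{tests}.
\begin{itemize}
\item Each generator $(\alpha,\beta)$ of an edge $(p,q)$ gives a \emph{working letter}. Its velocity
is $-\alpha$ in block $p$, $\beta$ in block $q$, and zero elsewhere. It tests all blocks except $p$
and $q$.
\item Each coordinate $\nu$ of $(\R^n)^Q$ gives two \emph{spare letters} $\nu^\pm$, with velocities
$\pm e_\nu$. They test all blocks.
\end{itemize}
Let $\hat z$ have $z$ in block $p_0$ and zero elsewhere, and let $V$ be the sum of the working
velocities. We choose the budget $a_i=1$ for working letters, and
$a_{\nu^\pm}=B\mp\frac12(\hat z+V)_\nu\ge0$. Then $a$ is an injective affine function of $z$, the
total $|a|$ does not depend on $z$, and
\begin{equation}\label{eq:displace}
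\sum_ia_iV_i=-\hat z .
\end{equation}

To a control $u$ on $[0,\tau]$ we associate the \emph{trajectory} that ends at the origin, and a
\emph{penalty}:
\[\xi(t)=-\int_t^\tau\sum_iu_i(s)V_i\dd s,\qquad
J(u)=\sum_i\int_0^\tau u_i(t)\,\|\pi_i\xi(t)\|_2^2\dd t\ge0.\]
Expanding the square gives $J(u)=2\sum_{i,j,k}\langle\pi_iV_j,\pi_iV_k\rangle I_{ijk}(u)$. Also
$\sum_{w\in\Sigma^3}I_w(u)=\frac16|\int u|^3$. So the prices
$c_{ijk}=2\langle\pi_iV_j,\pi_iV_k\rangle+2B^2$, which are nonnegative, satisfy
\begin{equation}\label{eq:cost}
\cost(u)=J(u)+\tfrac13B^2\,\big|\textstyle\int u\big|^3 .
\end{equation}
Put $b=\frac13B^2|a|^3$. The instance $(a,c,b)$ thus asks for a control that spends the budget with
zero penalty.

Scaling $u$ and $c$ by $\kappa$ scales the cost by $\kappa^4$. With $\kappa=\sigma/(|a|+|c|+b)$ we
may therefore use theorem~\ref{th:embed} to define
\[T_z=T(\kappa a,\kappa c,\kappa^4b).\]
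As $\kappa$ does not depend on $z$ and $1/\kappa$ is polynomially bounded, the conclusions of that
theorem hold for $T_z$ and the unscaled instance $(a,c,b)$.

\begin{proof}[Proof of theorem~\ref{th:sim}, part 1]
Write step $j$ of the run as $(z_j,z_{j+1})=\sum_l\mu_l(\alpha_l,\beta_l)$ with $\mu_l\ge0$. Then
$\sum_l\mu_l\le|z_j|$. During $[1-2^{-j},1-2^{-j-1})$, use the corresponding letters at constant
rates, with totals $\mu_l$. Starting from $\hat z$, this step empties block $p_j$ and fills block
$p_{j+1}$ with $z_{j+1}$, while all tested blocks are zero. The point reaches the origin at time
$1$, and no letter has exceeded its budget. During $[1,2]$, spend the remaining budget of all
letters at constant rates. By \eqref{eq:displace}, the point stays at the origin. So $\int u=a$ and
$J(u)=0$, and theorem~\ref{th:embed} applies.
\end{proof}

\subsubsection{Decoding a Trajectory}
Let $\eta\ge0$. A control is \emph{$\eta$-legal} if $|\pi_i\xi(t)|\le\eta$ whenever $u_i(t)>0$. Its
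trajectory \emph{rests at $p$} at time $t$ if $\xi^p(t)$ is within $\eta$ of $\R_+^n$, and
$|\xi^r(t)|\le\eta$ for all $r\ne p$. Put $\Lambda=2B^2+3$.

\begin{lemma}\label{lem:step}
Suppose that the trajectory of an $\eta$-legal control rests at $p$ at time $t$, and
$|\xi^p(t)|>\Lambda\eta$. Then there are an edge $(p,q)$ and a time $t'>t$ at which it rests at $q$,
such that $(\xi^p(t),\xi^q(t'))$ is within $\Lambda\eta$ of $R_{pq}$, and $\int_t^{t'}|u|>2\eta$.
\end{lemma}
\begin{proof}
Let $t'$ be the first time after $t$ with $|\xi^p|\le\eta$. It exists because $\xi(\tau)=0$. During
$[t,t')$, only letters of edges incident to $p$ can be used, as all others test block $p$. For a
neighbour $r$ of $p$, let $\mu_r(s)$ be the total use during $[t,s]$ of the letters of the edge
joining $p$ and $r$. Only these letters move block $r$. They all move it in the same orthant, at
speed at least $1$. Hence
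\[|\xi^r(s)|\ge\mu_r(s)-\eta\qquad(t\le s\le t').\]
All other edges at $p$ test block $r$. So once $\mu_r(s)>2\eta$, none of them is used again before
$t'$. By continuity of the $\mu_r$, at most one neighbour $q$ has $\mu_q(t')>2\eta$. The edges to
the remaining neighbours together move block $p$ by at most $2B^2\eta$.

Suppose that there is no such $q$, or that its edge points from $q$ to $p$. Then $\xi^p(t')-\xi^p(t)$
is within $2B^2\eta$ of $\R_+^n$. Since $\xi^p(t)$ is within $\eta$ of $\R_+^n$,
\[|\xi^p(t')|\ge|\xi^p(t)|-2\eta-2B^2\eta>\eta,\]
a contradiction. So the edge is $(p,q)$. Its letters contribute some $(\alpha,\beta)\in R_{pq}$, and
\[|\xi^p(t)-\alpha|\le(2B^2+1)\eta,\qquad|\xi^q(t')-\beta|\le\eta.\]
Finally, a letter of $(p,q)$ is used at some time $s<t'$ with $\mu_q(s)>2\eta$. At that time the
blocks other than $p$ and $q$ have norm at most $\eta$, and they do not move during $[s,t']$. So the
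trajectory rests at $q$ at time $t'$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:sim}, parts 2 and 3]
Suppose that a finite product lies within a sufficiently small $\epsilon>0$ of $T_z$. By
theorem~\ref{th:embed}, \eqref{eq:displace} and \eqref{eq:cost}, there is a control with
$\xi(0)=\hat z+O(\sqrt\epsilon)$ and $J(u)=O(\sqrt\epsilon)$. Set $u_i(t)$ to zero wherever
$\|\pi_i\xi(t)\|_2>\epsilon^{1/6}$. This removes a total of at most
$J(u)/\epsilon^{1/3}=O(\epsilon^{1/6})$, and so moves the trajectory by $O(\epsilon^{1/6})$
uniformly in time. For some $0<\eta=O(\epsilon^{1/6})$, the new control is thus $\eta$-legal and has
$|\xi(0)-\hat z|\le\eta$.

Its trajectory rests at $p_0$ at time $0$. Apply lemma~\ref{lem:step} as long as possible. Each
application uses more than $2\eta$ of the finite total $\int|u|$, so we eventually reach a block of
norm at most $\Lambda\eta$. Replacing the first vector by $z$, we obtain a $(\Lambda+1)\eta$-run.
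If $z$ has no $\delta$-run, then $\delta<1$, and we have shown $\delta=O(\epsilon^{1/6})$. This
proves part~2.

If $T_z$ is itself a finite product, take $\epsilon=0$. We get a piecewise analytic control with
$\xi(0)=\hat z$ and $J(u)=0$. After a change on a null set it is $0$-legal. For $z\ne0$,
lemma~\ref{lem:step} now applies indefinitely. It gives times $t_0<t_1<\cdots\le\tau$ such that
$p_j$ is the only nonzero block at time $t_j$, and $p_{j+1}\ne p_j$. Some block is therefore zero at
infinitely many $t_j$, and nonzero at infinitely many others. This is impossible for a piecewise
analytic trajectory.
\end{proof}

\subsection{Exact Divisibility}\label{sec:exact}
A \emph{halving triangle} is a directed $3$-cycle whose edges have the generators $(2e_j,e_j)$ for
all $j$. A run that enters it with vector $z$ continues for ever, with remaining mass $2|z|$.

\begin{proof}[Proof of theorem~\ref{th:finite}]
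Apply theorem~\ref{th:sim} to a halving triangle with $n=1$ and $z=\frac12$. Here $m=9$, and
$2m^3+m^2+2m+4=1561$. The map $T_z$ lies in $\Div_d$ but is not a finite product. By
remark~\ref{rem:master}, it solves a master equation.
\end{proof}

For the other results we need to program cone machines. A \emph{linear instruction} is an invertible
rational matrix $A$ together with a \emph{guard}, i.e.\ finitely many non-strict homogeneous rational
linear inequalities. The set
\[\{(z,Az): z\ge0,\ Az\ge0,\ z\text{ satisfies the guard}\}\]
is a rational polyhedral cone. It is therefore spanned by finitely many integer pairs, each with
both components nonzero. So every finite directed multigraph labelled by linear instructions becomes
a cone machine, once we subdivide each edge into three by inserting two \emph{idle} instructions
(identity matrix, no guard).

In particular we can simulate the counter machines of appendix~\ref{sec:tools}. One coordinate $h>0$
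serves as the unit, and a counter with value $k$ is stored as a coordinate $y=kh$. An increment is
$y\mapsto y+h$. A test has two outgoing edges: the identity with guard $y=0$, and $y\mapsto y-h$,
which can be taken only if $y\ge h$. Halting states have no outgoing edges.

\begin{proof}[Proof of theorem~\ref{th:univ}]
One direction is proposition~\ref{prop:upperexact}. For the other, let $K$ be effectively closed.
Consider the algorithm that reads binary digits of $\theta_1,\dots,\theta_r$ and enumerates the
removed boxes in parallel. It halts once the closed dyadic cube determined by the digits read so far
lies inside an enumerated box. Whichever binary expansions are supplied, it halts if and only if
$\theta\notin K$. Implement it on a counter machine with instructions that read a digit and branch
on it.

To supply the digits, add coordinates $\vartheta_1,\dots,\vartheta_r$, initially
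$\vartheta_k=\theta_kh$. A read instruction has two edges. For digit $0$ we use
$\vartheta_k\mapsto2\vartheta_k$ with guard $2\vartheta_k\le h$. For digit $1$ we use
$\vartheta_k\mapsto2\vartheta_k-h$. At least one of them can be taken, and both preserve
$0\le\vartheta_k\le h$. The digits produced are thus those of a binary expansion of $\theta_k$.

Let $z(\theta)$ be the initial vector with $h=1/(2r+2)$ and all counters zero. It is an injective
affine function of $\theta$, has norm at most $\frac12$, and has a run if and only if $\theta\in K$.
Now multiply all instruction matrices, including the idle ones, by a positive rational so small that
each has $\ell^1$ operator norm at most $\frac12$. As the guards are homogeneous, this only rescales
the vectors of a run. Every run from $z(\theta)$ then has mass at most $1$.

Put $T_\theta=T_{z(\theta)}$. If $\theta\in K$, then $T_\theta\in\Div_d$ by part~1 of
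theorem~\ref{th:sim}. If $T_\theta\in\Div_d$, then part~2 gives a $\delta$-run for every $\delta>0$.
Lemma~\ref{lem:limit} gives a run, so $\theta\in K$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:undec}]
For each $k\ge1$ such that the $k$th Turing machine halts, remove from $[0,1]$ the open interval of
radius $1/(4k^2)$ around $1/k$. This interval contains no other $1/k'$. Apply theorem~\ref{th:univ}
to the remaining set. Then $T_{1/k}$ is rational and invertible, and it lies in $\Div_d$ if and only
if the $k$th machine does not halt. Containment in $\Pi_1$ is proposition~\ref{prop:upperexact}.
\end{proof}

\begin{corollary}\label{cor:wild}
For all sufficiently large $d$, one rational line segment of \cptp\ maps meets $\Div_d$ in the
middle-thirds Cantor set, and another meets it in an interval with an uncomputable endpoint. In
particular, $\Div_d$ is not definable in any o-minimal expansion of the real field.
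\end{corollary}
\begin{proof}
The Cantor set is effectively closed. So is $[\omega,1]$, where $\omega$ is the sum of $2^{-k}$ over
the halting machines $k$. In an o-minimal structure, a definable subset of a line is a finite union
of points and intervals.
\end{proof}

The real field with the exponential and all restricted analytic functions is o-minimal \cite{DM}.
Hence no finite combination of polynomial inequalities between matrix entries, determinants,
eigenvalues, singular values and entropies characterizes $\Div_d$ for large $d$, even if quantifiers
over finitely many auxiliary matrices are allowed. In this sense, the qubit criterion of \cite{WC}
has no general counterpart, and the necessary conditions of \cite{CG} cannot be completed to one.

\subsection{Weak Divisibility}\label{sec:weak}
The maps $T_z$ lie on the boundary of the set of \cptp\ maps. For weak membership we need
\textsc{Yes} instances with a whole neighbourhood in $\Div_d$, and we obtain them by adding noise.
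Let $L_0(\rho)=\tr(\rho)\one/d-\rho$.

\begin{lemma}\label{lem:interior}
Let $T\in\Div_d$ with $\|T^{-1}\|\le4$, and let $s>0$ be sufficiently small. Then every \cptp\ map
$E$ within $s^2$ of $(\id+sL_0)T$ lies in $\Div_d$.
\end{lemma}
\begin{proof}
The map $ET^{-1}=\id+sL_0+O(s^2)$ preserves trace and Hermiticity. Its power series logarithm
$L=sL_0+O(s^2)$ therefore preserves Hermiticity and has $L^*(\one)=0$. The Choi matrix of
$\Psi=L+s\,\id$ is Hermitian and equals $\frac sd\one+O(s^2)$, so $\Psi$ is \textsc{cp}. As
$\Psi^*(\one)=s\one$, the map $L$ is a Lindblad generator, and $E=e^LT\in\Div_d$.
\end{proof}

\begin{corollary}\label{cor:gap}
Given a cone machine, a rational $z\in\R_+^n$ with $|z|\le1$ and a rational $\delta\in(0,1)$, one can
compute an instance of \textsc{Weak Infinitesimal Divisibility}, in any dimension $d$ allowed by
theorem~\ref{th:sim}, with $1/\epsilon=\operatorname{poly}(B,d,1/\delta)$. It is a \textsc{Yes}
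instance if $z$ has a run of mass at most $1$, and a \textsc{No} instance if $z$ has no
$\delta$-run. The computation takes time polynomial in $B$, $d$ and the bit lengths of $z$ and
$\delta$.
\end{corollary}
\begin{proof}
Take the \cptp\ map $(\id+sL_0)T_z$ and $\epsilon=s^2$, where $1/s$ is $\lceil\delta^{-6}\rceil$
times a large enough polynomial in $B$ and $d$. This map is within $s\sqrt d$ of $T_z$. Now apply
theorem~\ref{th:sim} and lemma~\ref{lem:interior}.
\end{proof}

Together with proposition~\ref{prop:upperweak}, the next two propositions prove
theorem~\ref{th:weak}.

\begin{proposition}
For binary $1/\epsilon$, \textsc{Weak Infinitesimal Divisibility} is PSPACE-hard in every
sufficiently large fixed dimension.
\end{proposition}
\begin{proof}
Turn the counter machine of lemma~\ref{lem:counter} into a cone machine, and attach a halving
triangle to its accepting state. This machine is fixed, and hence so is $d$. On input $x\ge2$ it
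reaches the accepting or the rejecting state within $N=x^\gamma$ steps, including idle ones, for a
constant integer $\gamma\ge1$. Take
\[h=\frac1{9N^2},\qquad z=h\cdot(1,x,0,\dots,0),\qquad\delta=\frac h{5N^2}.\]
These numbers have bit length linear in that of $x$. The vectors $z_j^*$ of the true computation
have norm at most $3Nh$. If $x$ is accepted, there is thus a run of mass at most $3N^2h+6Nh\le1$.

Suppose that $x$ is rejected, and that there is a $\delta$-run. We show by induction that it follows
the edges of the true computation, that the unit coordinate of $z_j$ has error at most $2j\delta$,
and that $|z_j-z_j^*|\le j(j+1)\delta$. Assume this for some $j\le N$. Then
$|z_j|\ge h-2N\delta>\delta$, so the $\delta$-run takes another edge. If its matrix is $A$, then
$(z_j,z_{j+1})$ is within $\delta$ of a point $(z',Az')$ of its cone, and
\[|z'-z_j^*|\le3N^2\delta<h .\]
Thus a counter that is at least $h$ in $z_j^*$ is nonzero in $z'$. A counter that is zero in $z_j^*$
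is smaller than the unit coordinate in $z'$. So the edge is the correct one. The matrix $A$ is the
identity or adds $\pm$ the unit coordinate to one counter, and so $|z_{j+1}-Az_j|\le2\delta$. This
gives both error bounds for $j+1$.

In particular, the $\delta$-run reaches the rejecting state and then takes another edge, which does
not exist. So there is no $\delta$-run, and corollary~\ref{cor:gap} completes the reduction.
\end{proof}

\begin{proposition}
For unary $1/\epsilon$, \textsc{Weak Infinitesimal Divisibility} is NP-hard.
\end{proposition}
\begin{proof}
Let $U_1,\dots,U_r\subseteq\{1,\dots,n\}$ be an instance of \textsc{Exact Cover}. We use coordinates
$0,\dots,n$ and vertices $0,\dots,r$, starting at vertex $0$. Join $k-1$ to $k$ by an idle edge, with
generators $(e_j,e_j)$ for all $j$, and also by a detour through a new vertex. The second edge of the
detour is idle. The first has the generators
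\[\Big(e_0+\sum_{j\in U_k}e_j,\ e_0\Big)\qquad\text{and}\qquad(e_j,e_j),\quad j=1,\dots,n,\]
so it subtracts coordinate $0$ from the coordinates in $U_k$. From vertex $r$, a final edge with the
single generator $(e_0,e_0)$ leads to a halving triangle. The size $B$ is polynomial, and the
triangle is reached in at most $N=2r+1$ steps. Take
\[h=\frac1{(n+1)(N+2)},\qquad z=h\cdot(1,\dots,1),\qquad\delta=\frac h{4N^2}.\]
Taking the detours of an exact cover gives a run of mass at most $1$.

Conversely, consider a $\delta$-run. Until it reaches the triangle, coordinate $0$ stays within
$N\delta$ of $h$, so it cannot end before taking the final edge. Let $n_j$ count the detours taken
whose set contains $j$. At vertex $r$, coordinate $j$ is within $N(N+1)\delta$ of $h(1-n_j)$. The
final edge forces it to be within $\delta$ of zero. Since $N(N+1)\delta+\delta<h$, all $n_j$ equal
$1$, and we have an exact cover. As $1/\delta$ is polynomially bounded, corollary~\ref{cor:gap}
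completes the reduction.
\end{proof}

\section{Conclusion}
In section~\ref{sec:channels} we showed that a single \cptp\ map can confine every Markovian
evolution leading to it so tightly that finding one amounts to solving a classical control problem.
In section~\ref{sec:machines} we ran arbitrary computations inside that problem. As a result,
whether a quantum channel comes from a time-dependent master equation is undecidable in fixed
dimension (theorem~\ref{th:undec}). The only general restriction on the rational sections of
$\Div_d$ by cubes of invertible maps is that they are effectively closed (theorem~\ref{th:univ}),
and the closure in the theorem of Wolf and Cirac cannot be omitted even for invertible maps
(theorem~\ref{th:finite}). Allowing an error makes the problem decidable, at the cost determined in
theorem~\ref{th:weak}.

Our dimensions are large, and we have not tried to optimize them. We do not know where between the
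qubit and these dimensions undecidability begins, nor whether the exact problem for singular maps is
in $\Pi_1$. The construction relies on jump operators that move several basis states coherently,
which ties their rates together. It therefore gives no lower bound for the embedding problem for
stochastic matrices.

\section{Appendix}
\subsection{Complexity Toolbox}\label{sec:tools}
\paragraph{Counter Machines}
A \emph{counter machine} has finitely many states and finitely many counters with values in
$\mathbb Z_{\ge0}$. Each non-halting state either increments a counter and passes to a given state,
or tests a counter. A test passes to one state if the counter is zero, and otherwise decrements it
and passes to another. Counter machines simulate Turing machines \cite{Minsky}: the two halves of the
tape are stored as integers, in a base given by the tape alphabet. A move of the head multiplies one
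of them by the base and divides the other, with the help of a third counter. This takes a number of
steps linear in the stored integers.

\begin{lemma}\label{lem:counter}
There is a counter machine which, started with $x\ge2$ in its first counter and zero in the others,
accepts or rejects within $\operatorname{poly}(x)$ steps, and whose accepted inputs form a
PSPACE-complete set when written in binary.
\end{lemma}
\begin{proof}
Truth of quantified Boolean formulas is PSPACE-complete and decidable in linear space
\cite{Sipser}. Encode an input string by the integer $x$ whose binary expansion is $1$ followed by
that string. The Turing machine uses space linear in $\log x$, and hence $\operatorname{poly}(x)$
steps. In the simulation above, all stored integers are then at most $\operatorname{poly}(x)$.
\end{proof}

\paragraph{Covering Problems}
The following problem is NP-complete \cite{GJ}.
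\begin{definition}[\textsc{Exact Cover}]\leavevmode
\begin{description}
\item[Instance.] Sets $U_1,\dots,U_r$ with union $\{1,\dots,n\}$.
\item[Question.] Is there a subfamily that contains every element exactly once?
\end{description}
\end{definition}

\section{Literature}
\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
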